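\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lL}{\check{\mathcal{L}}}
\newcommand{\sL}{\bar{\mathcal{L}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\up}{\mathrm{u}}
\newcommand{\nn}{\mathrm{n}}

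\title[Interval crossings and exceptional levels]{Interval crossings and exceptional levels\\ for c{\`a}dl{\`a}g semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary c{\`a}dl{\`a}g semimartingale it is shown that, almost surely, the normalized numbers of interval crossings converge to the local time at every level outside a $\sigma$-porous set. This cannot be improved: every $\sigma$-porous set consists of levels of divergence for some martingale. If the $(1+\alpha)$-th powers of the jumps are summable, the exceptional set has Hausdorff dimension at most $\alpha$, and this bound is attained. The positive results come from a necessary and sufficient condition of Lindeberg type, valid at all levels simultaneously. In particular, the $L^1$ theorem of {\L}ochowski, Ob{\l}{\'o}j, Pr{\"o}mel and Siorpaes extends to every $L^p$ with $p<\infty$. Convergence uniform in the level is characterised as well.
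\end{abstract}

\maketitle

\section{Introduction}

L{\'e}vy's downcrossing theorem recovers Brownian local time by counting. If $\nn^{z,c}(X,[0,t])$ is the number of times that $X$ crosses the interval $(z-c/2,z+c/2)$ up to time $t$, and $\cL^z_t$ is the local time at the level $z$, the theorem says that
\begin{equation}\label{eq:levy}
  c\cdot \nn^{z,c}(X,[0,t])\to \cL^z_t \quad\text{as } c\downarrow 0.
\end{equation}
The left-hand side involves neither a probability measure nor a sequence of partitions, which makes \eqref{eq:levy} a natural starting point for pathwise stochastic calculus. For that purpose one wants to know, for a typical path, the whole set of levels at which it holds.

For Brownian motion, Chacon, Le~Jan, Perkins and Taylor \cite{CLPT} proved that \eqref{eq:levy} holds a.s.\ uniformly in $z$. We refer to \cite{Lemieux,DOS} for continuous semimartingales and to \cite{DLMP} for more recent work on fractional Brownian motion. Less is known in the presence of jumps. El~Karoui \cite{EK1,EK2} studied upcrossings at a fixed level by means of Tanaka's formula. Lemieux \cite[Theorem~III.3.3]{Lemieux} obtained almost sure convergence at all but countably many levels, provided that $\sum_{s\le t}|\Delta X_s|<\infty$. Without this hypothesis, {\L}ochowski \cite{Loch} proved convergence of the integrals over $z$. The strongest result known to us is that of {\L}ochowski, Ob{\l}{\'o}j, Pr{\"o}mel and Siorpaes \cite[Theorem~3.4]{LOPS}: for every c{\`a}dl{\`a}g semimartingale, \eqref{eq:levy} holds a.s.\ in $L^1(\mathrm{d}z)$. Convergence in $L^1$ does not give convergence at any single level, and one may ask whether Lemieux's conclusion survives without his hypothesis.

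We show that it does not, and we find what replaces it. For every c{\`a}dl{\`a}g semimartingale, a.s., \eqref{eq:levy} holds locally uniformly in $t$ for all $z$ outside a \emph{$\sigma$-porous} set (Theorem~\ref{thm:main}). Conversely, for every $\sigma$-porous set there is a martingale whose normalized crossing numbers diverge at each point of the set, as soon as that point lies strictly between the running infimum and supremum (Theorem~\ref{thm:converse}). The $\sigma$-porous sets were introduced by Dolzhenko \cite{Dolzhenko} to describe exceptional boundary points of functions. They form a proper subclass of the sets which are both Lebesgue null and meagre, see \cite{Zajicek}. Between Lemieux's case and the general one there is a sharp scale: for $\alpha\in(0,1]$,
\begin{equation*}
  \sum_{0<s\le t}|\Delta X_s|^{1+\alpha}<\infty
\end{equation*}
implies that the exceptional set has zero $\alpha$-dimensional Hausdorff measure. We also extend the whole of \cite[Theorem~3.4]{LOPS} from $L^1$ to $L^p$ for all $p<\infty$, and we characterise the paths for which \eqref{eq:levy} is uniform in $z$.

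As in \cite{EK1,EK2}, we integrate Tanaka's formula over the upcrossing periods, and, as in \cite{LOPS}, we apply it to the process truncated at the ends of the interval. Monotonicity reduces the problem to countably many intervals, a device familiar from \cite{CLPT}. The error in \eqref{eq:levy} then turns out to be the compensated overshoot of the interval. The main observation is that jumps producing a non-negligible overshoot near $z$ must pile up over a whole interval, of length comparable to its distance from $z$, whereas they cannot pile up over $z$ itself. This forces porosity.

\medskip

\noindent{\bf Outline:} Section~\ref{sec:levels} contains the deterministic porosity argument and fixes a version of local time defined at all levels. In Section~\ref{sec:crossings} we state and prove the convergence theorems, and then construct the martingales which show that they are sharp.

\section{Jumps and local times at all levels}\label{sec:levels}

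\subsection{Interval crossings and the jump kernel}

Let $x$ be a c{\`a}dl{\`a}g path and let $I=(a,b)$ have length $|I|=b-a>0$. The number of upcrossings $\up^I(x,[0,t])$ is the largest $k$ for which there are $t_1<s_1<\dots<t_k<s_k$ in $[0,t]$ with $x_{t_i}\le a$ and $x_{s_i}\ge b$. Other time intervals are treated in the same way. Adding the number of downcrossings gives $\nn^I(x,[0,t])$. Both quantities decrease when $I$ is enlarged, and $|\nn^I-2\up^I|\le1$. For $I=(z-c/2,z+c/2)$ we write $\up^{z,c}$ and $\nn^{z,c}$. Throughout, $\int_0^t$ means $\int_{(0,t]}$, and monotonicity is meant in the weak sense.

For open intervals $I_k$ we write $I_k\to z$ if both endpoints tend to $z$. We say that $I_k\to z$ \emph{nicely} if, in addition, $I_k\subset[z-\lambda|I_k|,z+\lambda|I_k|]$ for some $\lambda<\infty$ and all $k$.

A jump of size $y$ from the position $v$ contributes to Tanaka's formula at the level $u$ the amount
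\begin{equation}\label{eq:j}
  j_u(v,y):=(v+y-u)^+-(v-u)^+-y\1_{\{v>u\}}
  =|v+y-u|\,\1_{[v\wedge(v+y),\,v\vee(v+y))}(u).
\end{equation}
Thus $0\le j_u\le|y|$, and $u\mapsto j_u(v,y)$ is c{\`a}dl{\`a}g, with
\begin{equation}\label{eq:jjump}
  j_u-j_{u-}=y\1_{\{v=u\}},\qquad\text{and hence}\qquad |y|\1_{\{v=u\}}\le j_u+j_{u-}.
\end{equation}
We set $J_t(x,u):=\sum_{0<s\le t}j_u(x_{s-},\Delta x_s)$.

Let $x^{[c]}$ be the regularisation of $x$ given by the Skorokhod problem on $[-c/2,c/2]$. It is the c{\`a}dl{\`a}g path of finite variation which starts at $x_0$, satisfies $|x-x^{[c]}|\le c/2$, increases only when $x-x^{[c]}=c/2$ and decreases only when $x-x^{[c]}=-c/2$. Given positive numbers $c_n\to0$, the class $\mathbb{L}^S_p((c_n)_n)$ of \cite{LOPS} consists of the paths on $[0,T]$ such that, for each $t$, the functions $c_n\nn^{\cdot,c_n}(x,[0,t])$ converge weakly in $L^p(\R)$ and $J_t(x^{[c_n]},\cdot)\to J_t(x,\cdot)$ weakly in $L^p(\R)$.

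\subsection{Porosity via a Lindeberg condition}

A set $A\subset\R$ is \emph{porous at $z$} if there are open intervals, disjoint from $A$, which converge nicely to $z$. It is \emph{porous} if it is porous at each of its points, and \emph{$\sigma$-porous} if it is a countable union of porous sets. Subsets of porous sets are porous, and countable sets are $\sigma$-porous. Lebesgue's density theorem, applied to the closure, shows that porous sets are null. We denote by $\cH^\alpha$ the $\alpha$-dimensional Hausdorff measure, $\cH^0$ being the counting measure.

In this subsection $m(\mathrm{d}v,\mathrm{d}y)$ is a Borel measure on $\R\times(\R\setminus\{0\})$ such that
\begin{equation}\label{eq:m}
  \int (y^2\wedge|y|)\dd m<\infty\qquad\text{and}\qquad \int j_u\dd m<\infty\quad\text{for \emph{every} }u\in\R.
\end{equation}
To weigh the jumps which start or end near $z$, put
\begin{equation*}
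  g_{z,c}(v,y):=\1_{\{v\ne z\}}\big(|y|\1_{\{|v-z|\le c\}}+c\,\1_{\{|v+y-z|\le c\}}\big).
\end{equation*}

\begin{definition}
The measure $m$ satisfies the \emph{Lindeberg condition} at $z$ if
\begin{equation*}
  \lim_{c\downarrow0}\int_{\{|y|>\epsilon c\}}g_{z,c}\dd m=0\quad\text{for every }\epsilon>0.
\end{equation*}
The set of levels at which this condition fails is denoted by $\cB(m)$.
\end{definition}

\begin{proposition}\label{prop:porous}
Assume \eqref{eq:m}.
\begin{enumerate}
\item[(i)] For each $z\in\cB(m)$ there is $\theta>0$ with the following property. For every $\delta>0$ there are open intervals $Q_k\to z$ nicely such that
\begin{equation*}
  \int_{\{v\ne z,\,|y|\le\delta\}}\inf_{u\in Q_k}j_u\dd m>\theta\quad\text{for all }k.
\end{equation*}
\item[(ii)] The set $\cB(m)$ is $\sigma$-porous.
\item[(iii)] If $\alpha\in[0,1]$ and $\int_{\{|y|\le1\}}|y|^{1+\alpha}\dd m<\infty$, then $\cH^\alpha(\cB(m))=0$.
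\end{enumerate}
\end{proposition}

\begin{proof}
Let $z\in\cB(m)$. For each $\delta>0$, dominated convergence gives $\int_{\{|y|>\delta\}}g_{z,c}\dd m\to0$ as $c\downarrow0$. Hence there is $n\in\N$ such that
\begin{equation}\label{eq:bad}
  \limsup_{c\downarrow0}\int_{\{c/n<|y|\le\delta\}}g_{z,c}\dd m>\frac1n\quad\text{for every }\delta>0.
\end{equation}
If $|y|>c/n$, then $|y|+c\le2n|y|$, and so
\begin{equation}\label{eq:gbound}
  g_{z,c}(v,y)\le 2n|y|\1_{\{|v-z|\le2n|y|\}}.
\end{equation}

(i) Suppose that $|y|>c/n$ and $g_{z,c}(v,y)>0$. We claim that $j_u(v,y)\ge g_{z,c}(v,y)/(4n)$ for all $u$ in some open subinterval of $[z-2c,z+2c]$ of length $c/(2n)$. If $|v-z|\le c$, take the points strictly between $v$ and $v+y$ at distance less than $c/(2n)$ from $v$. There $j_u\ge|y|/2$, and \eqref{eq:gbound} applies. Otherwise $|v+y-z|\le c$ and $g_{z,c}(v,y)=c$. In this case take the points between $v$ and $v+y$ whose distance from $v+y$ lies in $(c/(2n),c/n)$. There $j_u\ge c/(2n)$, and the claim is proved.

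Divide $[z-2c,z+2c]$ into $16n$ equal pieces and let $Q$ range over their interiors. The interval in the claim contains one of them, so
\begin{equation*}
  g_{z,c}\1_{\{|y|>c/n\}}\le4n\,\1_{\{v\ne z\}}\sum_Q\inf_{u\in Q}j_u .
\end{equation*}
Integrate over $\{|y|\le\delta\}$. By \eqref{eq:bad}, there are arbitrarily small $c$ for which one of the intervals $Q$ satisfies the required inequality with $\theta=1/(64n^3)$. Since $2c=8n|Q|$, these intervals converge nicely to $z$.

(ii) For $i,l\in\N$ let
\begin{equation*}
  A_{i,l}:=\Big\{u\in\R:\int_{\{|y|\le1/l\}}j_u\dd m\le\frac1i\Big\}.
\end{equation*}
The points of $A_{i,l}$ at which $A_{i,l}$ is porous form a porous set $P_{i,l}$. Given $z\in\cB(m)$, choose $i$ with $1/i\le\theta$. Since $\int j_z\dd m<\infty$, we have $z\in A_{i,l}$ for some $l$. The intervals given by (i) for $\delta=1/l$ are disjoint from $A_{i,l}$, so $z\in P_{i,l}$.

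(iii) Let $\Psi_n(z):=\int_{\{|y|\le1\}}|y|\1_{\{|v-z|\le2n|y|\}}\dd m$. By \eqref{eq:bad} and \eqref{eq:gbound}, $\cB(m)$ is covered by the Borel sets $\{\Psi_n=\infty\}$. These are empty if $\alpha=0$. If $\alpha>0$ and one of them had positive $\cH^\alpha$-measure, then by Frostman's lemma \cite[Theorem~8.8]{Mattila} it would carry a non-zero finite measure $\xi$ with $\xi([v-r,v+r])\le r^\alpha$ for all $v,r$. This is impossible, because Fubini's theorem gives $\int\Psi_n\dd\xi\le(2n)^\alpha\int_{\{|y|\le1\}}|y|^{1+\alpha}\dd m<\infty$.
\end{proof}

\subsection{Local time via compensation of jumps}

Let $X=(X_t)_{t\ge0}$ be a c{\`a}dl{\`a}g semimartingale on a filtered probability space satisfying the usual conditions. For fixed $u$, its local time $\cL^u$ is the continuous increasing process determined by
\begin{equation}\label{eq:tanaka}
  (X_t-u)^+-(X_0-u)^+=\int_0^t\1_{\{X_{s-}>u\}}\dd X_s+\tfrac12\cL^u_t+J_t(X,u).
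\end{equation}
The measure $\mathrm{d}\cL^u$ is carried by $\{s:X_s=u\}$, and a jointly measurable version satisfies the occupation formula, see \cite[Chapter~IV, Section~7]{Protter}. Using $\1_{\{X_{s-}\ge u\}}$ and $j_{u-}$ in \eqref{eq:tanaka} defines the left local time $\lL^u$. The symmetric local time is $\sL^u:=(\cL^u+\lL^u)/2$. These processes are defined up to a null set depending on $u$, so we must choose versions before speaking of all levels at once.

Let $\mu$ be the random measure of the jumps of $X$ of size $0<|y|\le1$, and let $\nu$ be its predictable compensator. By \cite[Theorem~II.2.34]{JS},
\begin{equation*}
  X=X_0+M+y*(\mu-\nu)+V,
\end{equation*}
where $M$ is a continuous local martingale and $V$ has finite variation and includes the jumps of size $|y|>1$. We set
\begin{equation*}
  \rho:=\nu+\sum_{s:\,|\Delta X_s|>1}\delta_{(s,\Delta X_s)},\qquad
  \phi*\rho_t:=\int_{(0,t]\times\R}\phi_s(X_{s-},y)\,\rho(\mathrm{d}s,\mathrm{d}y).
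\end{equation*}
Thus the variable $v$ in an integrand always stands for $X_{s-}$, and the same convention applies to $\mu$ and $\nu$. The image of the restriction of $\rho$ to $(0,T]\times\R$ under $(s,y)\mapsto(X_{s-},y)$ is denoted by $m_T$.

For predictable $\phi$ we have $\langle\phi*(\mu-\nu)\rangle\le\phi^2*\nu$, and the jumps of $\phi*(\mu-\nu)$ are bounded by $2\sup|\phi|$, see \cite[Section~II.1d]{JS}. We shall also use Burkholder's inequality (see \cite{LLP}): if $N$ is a local martingale with $N_0=0$ and $|\Delta N|\le\beta$, then
\begin{equation}\label{eq:burk}
  \big\|\sup\nolimits_t|N_t|\big\|_{L^p(\P)}\le C_p\big(\|\langle N\rangle_\infty^{1/2}\|_{L^p(\P)}+\beta\big),\qquad p\ge2.
\end{equation}

Put $\Gamma_t:=\langle M\rangle_t+(y^2\wedge|y|)*\rho_t+\int_0^t|\mathrm{d}V_s|$. In proving statements about a general semimartingale we may and do assume that, for some constant $R$,
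\begin{equation}\label{eq:loc}
  |X|\le R,\qquad\Gamma_\infty\le R,\qquad X\text{ is constant after time }R.
\end{equation}
Indeed, stop $X$ at $\zeta_n:=n\wedge\inf\{t:|X_t|+\Gamma_t\ge n\}$, delete the jump at $\zeta_n$ if its size exceeds~$1$, and multiply by $\1_{\{|X_0|<n\}}$. This merely stops $M$, $\mu$ and $\nu$, and the resulting process satisfies \eqref{eq:loc} with $R=n+2$. All the objects we consider are unchanged on $[0,\zeta_n)$, and $\zeta_n\uparrow\infty$.

The next proposition adapts the usual proof of regularity of local times by Kolmogorov's criterion, which Yor \cite{Yor} used for semimartingales with summable jumps. We apply the criterion to the whole martingale part of $(X-u)^+$.

\begin{proposition}\label{prop:version}
There are increasing c{\`a}dl{\`a}g processes $H^u$, $u\in\R$, and jointly measurable versions of $\cL$ and $\lL$, such that the following holds outside one null set.
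\begin{enumerate}
\item[(i)] The map $u\mapsto H^u$ is c{\`a}dl{\`a}g for locally uniform convergence in time.
\item[(ii)] For every $u$, the functions $\cL^u$ and $\lL^u$ are continuous, increasing and null at $0$, and
\begin{equation}\label{eq:H}
  H^u=\tfrac12\cL^u+j_u*\rho,\qquad H^{u-}=\tfrac12\lL^u+j_{u-}*\rho.
\end{equation}
In particular, $m_T$ satisfies \eqref{eq:m} for every $T$.
\item[(iii)] For every $u$ and $t$ we have $|y|\1_{\{v=u\}}*\rho_t<\infty$ and
\begin{equation}\label{eq:leftright}
  \tfrac12(\cL^u_t-\lL^u_t)=\int_0^t\1_{\{X_{s-}=u\}}\dd V_s-y\1_{\{v=u\}}*\rho_t .
\end{equation}
In particular, $\cL^u=\lL^u$ for all but countably many $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from any jointly measurable version of $\cL$, define $H^u$ by the first formula in \eqref{eq:H}, and let
\begin{equation*}
  W^u:=\int_0^\cdot\1_{\{X_{s-}>u\}}\dd M_s+\big((v+y-u)^+-(v-u)^+\big)*(\mu-\nu).
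\end{equation*}
For fixed $u$, the increasing process $j_u*\mu$ is finite and has bounded jumps, so it is locally integrable, with compensator $j_u*\nu$. By \eqref{eq:j}, we can therefore rewrite \eqref{eq:tanaka} as
\begin{equation}\label{eq:tanakaH}
  (X_t-u)^+-(X_0-u)^+=W^u_t+\int_0^t\1_{\{X_{s-}>u\}}\dd V_s+H^u_t .
\end{equation}
Since $\langle W^u\rangle_\infty\le R$ and $|\Delta W^u|\le2$, \eqref{eq:burk} and \eqref{eq:tanakaH} give
\begin{equation}\label{eq:Hmom}
  \sup_u\|H^u_\infty\|_{L^p(\P)}<\infty\quad\text{for all }p<\infty.
\end{equation}

Let $0<b-a\le1$ and $f(v):=(v-a)^+-(v-b)^+$. The number $|f(v+y)-f(v)|$ is the length of the part of $(a,b)$ lying between $v$ and $v+y$. On this part, $j_u(v,y)$ is at least the distance from $u$ to its end nearest to $v+y$. Hence $(f(v+y)-f(v))^2\le2\int_a^bj_u(v,y)\dd u$. Together with the occupation formula, this yields
\begin{equation}\label{eq:bracket}
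  \langle W^a-W^b\rangle_\infty\le2\int_a^bH^u_\infty\dd u,\qquad|\Delta(W^a-W^b)|\le2(b-a).
\end{equation}
By \eqref{eq:burk} and \eqref{eq:Hmom}, $\E\sup_t|W^a_t-W^b_t|^8\le C(b-a)^4$. Kolmogorov's criterion provides a version of $W$ which is continuous in $u$ for the supremum norm in $t$. Using this version, redefine $H^u$ for all $u$ by \eqref{eq:tanakaH}. Then (i) holds by dominated convergence, and $H^u-H^{u-}=\int_0^\cdot\1_{\{X_{s-}=u\}}\dd V_s$.

Outside a null set, for all rational $u$ and all $s\le t$,
\begin{equation*}
  j_u\1_{(s,t]}*\rho_\infty\le H^u_t-H^u_s,\qquad\Delta H^u_t=\int j_u(X_{t-},y)\,\rho(\{t\},\mathrm{d}y).
\end{equation*}
Approach an arbitrary level by rationals from the right or from the left. By Fatou's lemma for the first relation and dominated convergence for the second, both hold for every $u$, and also with $u-$ in place of $u$. Hence the functions $\cL^u$ and $\lL^u$, now defined by \eqref{eq:H}, satisfy (ii). For fixed $u$, the first is a version of the local time by construction. The second is a version of the left local time, since the computation leading to \eqref{eq:tanakaH} applies to the left-sided formula with the same $W^u$, as $\int\1_{\{X_{s-}=u\}}\dd M_s=0$. Finally, (iii) follows from \eqref{eq:jjump}, \eqref{eq:H} and the formula for $H^u-H^{u-}$, because a $\sigma$-finite measure has only countably many atoms.
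\end{proof}

From now on we use the versions just constructed. Under \eqref{eq:loc} we have $H^u=0$ for $|u|>R$, first for rational $u$ and then for all such $u$ by right-continuity. Therefore $\sup_uH^u_\infty<\infty$ a.s.

\section{Interval crossings of c{\`a}dl{\`a}g semimartingales}\label{sec:crossings}

\subsection{Local times via interval crossings, level by level}

We abbreviate $\nn^I_t:=\nn^I(X,[0,t])$ and $\up^I_t:=\up^I(X,[0,t])$. The \emph{exceptional set} $\cE_T=\cE_T(\omega)$ is the set of levels $z$ at which the following property fails:
\begin{equation}\label{eq:regular}
  \sup_{t\le T}\big||I_k|\,\nn^{I_k}_t-\sL^z_t\big|\to0\quad\text{whenever }I_k\to z\text{ nicely}.
\end{equation}
This property covers centred and one-sided intervals at once. Here is our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a c{\`a}dl{\`a}g semimartingale. Outside one $\P$-null set the following holds for every $T>0$.
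\begin{enumerate}
\item[(i)] The set $\cE_T$ is $\sigma$-porous, and for every $z\notin\cE_T$,
\begin{equation*}
  \lim_{c\downarrow0}\,\sup_{t\le T}\big|c\cdot\nn^{z,c}(X,[0,t])-\cL^z_t\big|=0.
\end{equation*}
\item[(ii)] For every $p\in[1,\infty)$, the functions
\begin{equation*}
  z\mapsto\sup_{t\le T}\big|c\cdot\nn^{z,c}(X,[0,t])-\cL^z_t\big|\quad\text{and}\quad
  z\mapsto\sup_{t\le T}\big|J_t(X^{[c]},z)-J_t(X,z)\big|
\end{equation*}
tend to $0$ in $L^p(\R)$ as $c\downarrow0$. In particular, the path of $X$ on $[0,T]$ belongs to $\mathbb{L}^S_p((c_n)_n)$ for every sequence of positive numbers $c_n\to0$.
\end{enumerate}
Moreover, let $T>0$ and $\alpha\in[0,1]$. Almost surely on the event $\{\sum_{s\le T}|\Delta X_s|^{1+\alpha}<\infty\}$, we have $\cH^\alpha(\cE_T)=0$ if $\alpha>0$, and $\cE_T$ is countable if $\alpha=0$.
\end{theorem}

\begin{remark}
Part (ii) with $p=1$ contains \cite[Theorem~3.4]{LOPS}, and the case $\alpha=0$ is a form of Lemieux's theorem. By \cite[Proposition~2.25]{LOPS}, paths in $\mathbb{L}^S_p((c_n)_n)$ satisfy a pathwise Tanaka--Meyer formula for all $f\in W^{2,q}(\R)$, $1/p+1/q=1$, in which the integral is $\lim_n\int_0^tf'(x^{[c_n]}_{s-})\dd x_s$. For semimartingale paths this partition-free formula was thus available for $q=\infty$. It now holds for all $q>1$, outside a single null set.
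\end{remark}

We deduce Theorem~\ref{thm:main} from an exact description of the exceptional set.

\begin{theorem}\label{thm:criterion}
Let $X$ be a c{\`a}dl{\`a}g semimartingale. Almost surely, for every $T>0$,
\begin{equation}\label{eq:bounded}
  \sup_I|I|\,\nn^I_T<\infty,
\end{equation}
and a level $z\in\R$ satisfies \eqref{eq:regular} if and only if $\cL^z=\lL^z$ on $[0,T]$ and $m_T$ satisfies the Lindeberg condition at $z$.
\end{theorem}

The bound \eqref{eq:bounded} can also be obtained from \cite{CLPT} and Monroe's embedding theorem \cite{Monroe}; see \cite{Barlow} for a moment version for continuous martingales. It comes out of our proof directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:version}, $\cE_T$ is the union of $\cB(m_T)$ and a countable set, and $\sL^z=\cL^z$ on $[0,T]$ for $z\notin\cE_T$. So (i) follows from Proposition~\ref{prop:porous}(ii).

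For the last assertion, let $A:=|y|^{1+\alpha}*\mu$ and $\chi_n:=\inf\{t:A_t>n\}$. Then $\E[|y|^{1+\alpha}*\nu_{\chi_n}]=\E[A_{\chi_n}]\le n+1$. Hence $|y|^{1+\alpha}*\nu_T<\infty$ a.s.\ on $\{A_T<\infty\}$, and Proposition~\ref{prop:porous}(iii) applies.

The first function in (ii) vanishes outside $[-R,R]$, is bounded uniformly in $c$ by \eqref{eq:bounded} and \eqref{eq:H}, and tends to $0$ a.e.\ by (i). It therefore tends to $0$ in $L^p(\R)$.

Denote the second function by $\Phi_c$. We have $J_T(X,u)\le H^u_\infty+|j_u*(\mu-\nu)_T|$. By \eqref{eq:burk}, \eqref{eq:Hmom} and Fubini's theorem, a.s.\ $J_T(X,\cdot)\in L^p(\R)$ for all $p<\infty$. If $\Delta X^{[c]}_s>0$, then $X^{[c]}_s=X_s-c/2$ and $X^{[c]}_{s-}\ge X_{s-}-c/2$, so
\begin{equation*}
  \Delta X^{[c]}_s\le\Delta X_s,\qquad j_z(X^{[c]}_{s-},\Delta X^{[c]}_s)\le j_{z+c/2}(X_{s-},\Delta X_s).
\end{equation*}
Negative jumps are treated symmetrically. It follows that
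\begin{equation*}
  J_T(X^{[c]},z)\le J_T(X,z+c/2)+J_T(X,z-c/2),
\end{equation*}
so $(\Phi_c)_{c>0}$ is bounded in $L^{2p}(\R)$. Moreover,
\begin{equation*}
  \|\Phi_c\|_{L^1}\le\sum_{0<s\le T}\int_\R\big|j_z(X^{[c]}_{s-},\Delta X^{[c]}_s)-j_z(X_{s-},\Delta X_s)\big|\dd z .
\end{equation*}
Each term tends to $0$ and is at most $(\Delta X_s)^2$. Hence $\Phi_c\to0$ in $L^1(\R)$, and then in $L^p(\R)$ by H{\"o}lder's inequality.
\end{proof}

It remains to prove Theorem~\ref{thm:criterion}, for which we need two lemmas. We keep assuming \eqref{eq:loc}, and first reduce the problem to countably many intervals.

The jumps of $X$ are exhausted by a sequence of stopping times. Hence only countably many $u$ satisfy $\P(X_{s-}=u\ne X_s\text{ for some }s)>0$. Choose $\vartheta\in\R$ such that none of the grids $\vartheta+4^{-k}\Z$ contains such a level. Let $\cG$ be the family of intervals $(a,b)$ such that, for some $k\ge1$, $a,b\in\vartheta+4^{-k}\Z$ and $0<b-a\le2^{1-k}$. A bounded set contains $O(8^k)$ intervals of the $k$-th generation, so
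\begin{equation}\label{eq:summable}
  \sum_{I\in\cG,\ I\subset[-r,r]}|I|^4<\infty\quad\text{for every }r>0.
\end{equation}
If $2^{-k-1}<|I|\le2^{-k}$ with $k\ge3$, rounding the endpoints of $I$ to the $k$-th grid gives $I',I''\in\cG$ with
\begin{equation}\label{eq:sandwich}
  I'\subset I\subset I'',\qquad|I''|-|I'|\le8|I|^2,\qquad\nn^{I''}\le\nn^I\le\nn^{I'}.
\end{equation}
Consequently, to prove convergence of $|I|\,\nn^I$ as $I\to z$, or as $I\to z$ nicely, it suffices to consider $I\in\cG$.

For $I=(a,b)\in\cG$ let $\tau_0:=0$, $\sigma_i:=\inf\{t\ge\tau_{i-1}:X_t\le a\}$ and $\tau_i:=\inf\{t\ge\sigma_i:X_t\ge b\}$. Then $\up^I_t$ is the number of $i\ge1$ with $\tau_i\le t$. Define the predictable quantities
\begin{equation*}
  \eta^I:=\sum_{i\ge1}\1_{(\sigma_i,\tau_i]},\qquad\kappa^I:=(1-\eta^I)j_a+\eta^Ij_b .
\end{equation*}
Thus $\kappa^I$ is the amount by which a jump overshoots the end of $I$ that $X$ has to reach next.

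\begin{lemma}\label{lem:grid}
Outside one null set, the following holds along every sequence of intervals $I=(a,b)\in\cG$ which stay in a bounded set and satisfy $|I|\to0$. Uniformly in $t$,
\begin{equation}\label{eq:grid1}
  |I|\,\up^I_t=H^a_t-\kappa^I*\rho_t+\int_0^t\eta^I_s\1_{(a,b]}(X_{s-})\dd V_s+o(1),
\end{equation}
and for every rational $\epsilon\in(0,1]$,
\begin{equation}\label{eq:grid2}
  \kappa^I\1_{\{|y|\le\epsilon|I|\}}*\rho_\infty\le2\epsilon|I|\,\up^I_\infty+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The process $Y:=(X-a)^+-(X-b)^+$ takes values in $[0,|I|]$. It equals $0$ at each finite $\sigma_i$ and $|I|$ at each finite $\tau_i$, $i\ge1$. Hence $0\le\int_0^t\eta^I\dd Y-|I|\,\up^I_t\le|I|$. The measures $\mathrm{d}\cL^a$ and $\mathrm{d}\cL^b$ have no atoms and are carried by $\{X=a\}$ and $\{X=b\}$ respectively. Therefore $\int\eta^I\dd\cL^a=\cL^a$ and $\int\eta^I\dd\cL^b=0$, which gives
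\begin{equation*}
  \int_0^t\eta^I\dd(H^a-H^b)=\tfrac12\cL^a_t+\eta^I(j_a-j_b)*\rho_t=H^a_t-\kappa^I*\rho_t .
\end{equation*}
By \eqref{eq:tanakaH}, the error in \eqref{eq:grid1} is thus at most $|I|+\sup_t|N^I_t|$, where $N^I:=\int\eta^I\dd(W^a-W^b)$. From \eqref{eq:burk}, \eqref{eq:Hmom} and \eqref{eq:bracket} we get $\E\sup_t|N^I_t|^8\le C|I|^4$. By \eqref{eq:summable}, the variables $\sup_t|N^I_t|^8$ are a.s.\ summable over the intervals of $\cG$ in any bounded set. This proves \eqref{eq:grid1}.

Now let $\phi:=\kappa^I\1_{\{|y|\le\epsilon|I|\}}$. As $|I|\le1$, we have $\phi*\rho=\phi*\nu$. Let $s$ be a jump time of $X$. By the choice of $\vartheta$, $X_{s-}<b$ if $\eta^I_s=1$, and $X_{s-}>a$ if $\eta^I_s=0$. Hence $\kappa^I_s(X_{s-},\Delta X_s)>0$ only if $s$ is one of the times $\sigma_i,\tau_i$. Since $\kappa^I\le|y|$, it follows that
\begin{equation*}
  \phi*\mu_\infty\le\epsilon|I|(2\up^I_\infty+1).
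\end{equation*}
The martingale $\phi*(\mu-\nu)$ has jumps bounded by $2|I|$, and its predictable bracket is bounded by $|I|(H^a_\infty+H^b_\infty)$. The argument used for $N^I$ shows that it is $o(1)$, and \eqref{eq:grid2} follows.
\end{proof}

No further null set will be needed, so we can now fix the path and let the level be arbitrary. For $z\in\R$ put $\rho^z:=\1_{\{X_{s-}\ne z\}}\rho$, and for $I=(a,b)\in\cG$ put
\begin{equation*}
  \Lambda^{z,I}_t:=\1_{\{z\le a\}}\cL^z_t+\1_{\{a<z\}}\lL^z_t+\1_{(a,b]}(z)\int_0^t\eta^I\dd(\cL^z-\lL^z).
\end{equation*}

\begin{lemma}\label{lem:expansion}
Outside one null set, for every $z\in\R$, every $\delta>0$ and every sequence $I\to z$ in $\cG$, uniformly in $t$,
\begin{equation}\label{eq:expansion}
  |I|\,\nn^I_t=\Lambda^{z,I}_t+2(j_z-\kappa^I)\1_{\{|y|\le\delta\}}*\rho^z_t+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa^I=j_a-\eta^I(j_a-j_b)$, the right-hand side of \eqref{eq:grid1} equals, up to $o(1)$,
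\begin{equation*}
  \Big(H^a_t-j_a\1_{\{v=z\}}*\rho_t\Big)
  +\Big(\eta^I(j_a-j_b)\1_{\{v=z\}}*\rho_t+\int_0^t\eta^I_s\1_{(a,b]}(X_{s-})\dd V_s\Big)-\kappa^I*\rho^z_t .
\end{equation*}
Recall that $|y|\1_{\{v=z\}}*\rho_\infty<\infty$ and that $j_{z-}=j_z$ on $\{v\ne z\}$. By Proposition~\ref{prop:version} and dominated convergence, as $u\to z$,
\begin{equation}\label{eq:first}
  H^u_t-j_u\1_{\{v=z\}}*\rho_t=\tfrac12\1_{\{z\le u\}}\cL^z_t+\tfrac12\1_{\{u<z\}}\lL^z_t+j_z*\rho^z_t+o(1)
\end{equation}
uniformly in $t$. This takes care of the first bracket. By \eqref{eq:j}, $|j_a-j_b+y\1_{(a,b]}(v)|\le|y|\wedge|I|$. Also $\int\1_{(a,b]\setminus\{z\}}(X_{s-})|\mathrm{d}V_s|\to0$. Hence, by dominated convergence and \eqref{eq:leftright}, the second bracket equals
\begin{equation*}
  \tfrac12\1_{(a,b]}(z)\int_0^t\eta^I\dd(\cL^z-\lL^z)+o(1).
\end{equation*}
We have obtained $|I|\,\up^I_t=\frac12\Lambda^{z,I}_t+(j_z-\kappa^I)*\rho^z_t+o(1)$. Finally,
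\begin{equation}\label{eq:kappaj}
  |j_z-\kappa^I|\le|j_z-j_a|+|j_z-j_b|.
\end{equation}
The right-hand side is at most $2|y|$ and tends to $0$ on $\{v\ne z\}$. So the region $\{|y|>\delta\}$ contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $S:=\sup_I|I|\,\up^I_\infty$, and suppose that $|I_k|\,\up^{I_k}_\infty\to\infty$. Then eventually $I_k\subset[-R,R]$. Moreover $|I_k|\to0$, because a c{\`a}dl{\`a}g path on $[0,R]$ has a bounded number of successive oscillations exceeding any given size. By \eqref{eq:sandwich} we may take $I_k\in\cG$. But \eqref{eq:grid1} gives $\limsup_k|I_k|\,\up^{I_k}_\infty\le\sup_uH^u_\infty+R$, a contradiction. Hence $S<\infty$, and \eqref{eq:bounded} holds.

\emph{Sufficiency.} Suppose that $\cL^z=\lL^z$ on $[0,T]$, so that $\Lambda^{z,I}=\cL^z$ there. If $|u-z|\le c$ and $v\ne z$, then
\begin{equation}\label{eq:jg}
  j_u\le2j_z+2g_{z,c}.
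\end{equation}
Indeed, if $|v-z|\le c$ we use $j_u\le|y|$, and if $|v+y-z|\le c$ we use $j_u\le2c$. In the remaining case, either $j_u=0$, or the jump passes over the whole of $[z-c,z+c]$, and then $j_u\le j_z+c\le2j_z$.

Let $I\to z$ in $\cG$ with $I\subset[z-\lambda|I|,z+\lambda|I|]$. In \eqref{eq:expansion}, bound $\kappa^I$ by \eqref{eq:grid2} on $\{|y|\le\epsilon|I|\}$ and by \eqref{eq:jg} elsewhere. This gives
\begin{equation}\label{eq:final}
  \sup_{t\le T}\big||I|\,\nn^I_t-\cL^z_t\big|
  \le6\int_{\{|y|\le\delta\}}j_z\dd m_T+4\epsilon S+4\int_{\{|y|>\epsilon|I|\}}g_{z,\lambda|I|}\dd m_T+o(1).
\end{equation}
Under the Lindeberg condition the third term tends to $0$. Letting then $\epsilon,\delta\downarrow0$ and using \eqref{eq:sandwich}, we obtain \eqref{eq:regular}.

\emph{Necessity.} Suppose first that $\cL^z_t<\lL^z_t$ for some $t\le T$. Take $I\to z$ nicely in $\cG$ with $a>z$. Dropping $\kappa^I$ from \eqref{eq:expansion} and letting $\delta\downarrow0$, we get $\limsup|I|\,\nn^I_t\le\cL^z_t<\sL^z_t$, so \eqref{eq:regular} fails. If $\cL^z_t>\lL^z_t$, take intervals with $b<z$ instead.

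Suppose now that $\cL^z=\lL^z$ on $[0,T]$ and $z\in\cB(m_T)$. Let $\theta$ be as in Proposition~\ref{prop:porous}(i), choose $\delta$ with $\int_{\{|y|\le\delta\}}j_z\dd m_T\le\theta/2$, and let $Q_k$ be the corresponding intervals. Applying \eqref{eq:sandwich} to the middle half of $Q_k$, we find $I_k\in\cG$ with both endpoints in $Q_k$ and $I_k\to z$ nicely. Then $\kappa^{I_k}\ge\inf_{u\in Q_k}j_u$, and \eqref{eq:expansion} gives $\limsup_k|I_k|\,\nn^{I_k}_T\le\cL^z_T-\theta$. Again \eqref{eq:regular} fails.
\end{proof}

\subsection{Fixed levels and uniform convergence}

The set $\cE_T$ is random. For convergence in probability it can be replaced by a deterministic set of the same kind.

\begin{proposition}\label{prop:fixed}
For every c{\`a}dl{\`a}g semimartingale there is a deterministic $\sigma$-porous set $E$ such that, for all $z\notin E$ and $T>0$, $\sup_{t\le T}|c\cdot\nn^{z,c}_t-\cL^z_t|\to0$ in probability as $c\downarrow0$.
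\end{proposition}

\begin{proof}
A countable union of $\sigma$-porous sets is $\sigma$-porous, so we can assume \eqref{eq:loc}. By \eqref{eq:Hmom}, the measure $\bar m:=\E[m_R]$ satisfies \eqref{eq:m}. Let $E$ consist of $\cB(\bar m)$ and the atoms of the finite measure $A\mapsto\E\int_0^\infty\1_A(X_{s-})\dd\Gamma_s$. It is $\sigma$-porous by Proposition~\ref{prop:porous}. For $z\notin E$, \eqref{eq:leftright} gives $\cL^z=\lL^z$ a.s., so \eqref{eq:final} holds. Along a deterministic sequence of intervals, its third term tends to $0$ in $L^1(\P)$. We conclude by letting $\epsilon,\delta\downarrow0$ and using \eqref{eq:sandwich}.
\end{proof}

The next result extends the theorem of \cite{CLPT} to semimartingales with arbitrary jumps. Continuity refers to the version of local time constructed in Proposition~\ref{prop:version}.

\begin{theorem}\label{thm:uniform}
Let $X$ be a c{\`a}dl{\`a}g semimartingale. Almost surely, for every $T>0$,
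\begin{equation}\label{eq:uniform}
  \lim_{c\downarrow0}\,\sup_{z\in\R}\,\sup_{t\le T}\big|c\cdot\nn^{z,c}_t-\sL^z_t\big|=0
\end{equation}
holds if and only if $z\mapsto\sL^z_t$ is continuous for every $t\le T$.
\end{theorem}

\begin{proof}
Assume continuity. By \eqref{eq:H} and Fatou's lemma, $\limsup_{u\downarrow z}\cL^u_t\le\cL^z_t$ and $\limsup_{u\uparrow z}\cL^u_t\le\lL^z_t$. Since $\cL^u=\sL^u$ off a countable set, we get $\sL^z_t\le\cL^z_t\wedge\lL^z_t$. So the three local times agree for all $z$ and all $t\le T$. Now \eqref{eq:first} and \eqref{eq:H} show that $j_u*\rho^z_T\to j_z*\rho^z_T$ as $u\to z$. As $j_u\to j_z$ on $\{v\ne z\}$, Scheff{\'e}'s lemma gives $|j_u-j_z|*\rho^z_T\to0$. By \eqref{eq:kappaj}, \eqref{eq:expansion} and \eqref{eq:sandwich}, $|I|\,\nn^I\to\sL^z$ uniformly on $[0,T]$ whenever $I\to z$, nicely or not.

If \eqref{eq:uniform} failed along some $c_k\to0$ and $z_k$, we could assume that $z_k\to z\in[-R,R]$. Then $c_k\nn^{z_k,c_k}\to\sL^z$ uniformly on $[0,T]$. Also $\sL^{z_k}\to\sL^z$ uniformly on $[0,T]$, as these increasing functions converge pointwise to a continuous one. This is a contradiction.

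Conversely, assume \eqref{eq:uniform}. Given $\epsilon>0$, choose $c$ such that the error is at most $\epsilon$ for all widths up to $2c$. If $c':=c+2|z-z'|\le2c$, then $\nn^{z',c'}\le\nn^{z,c}$, whence $(c/c')(\sL^{z'}_t-\epsilon)\le\sL^z_t+\epsilon$. The same holds with $z$ and $z'$ interchanged. Thus $\limsup_{z'\to z}|\sL^{z'}_t-\sL^z_t|\le2\epsilon$.
\end{proof}

\subsection{Martingales with prescribed exceptional levels}

We finish by showing that neither the class of $\sigma$-porous sets nor the exponent $\alpha$ can be improved. This remains so if one uses only centred intervals and asks only for the existence of a limit.

\begin{theorem}\label{thm:converse}
\begin{enumerate}
\item[(i)] Let $E\subset\R$ be $\sigma$-porous. There is a c{\`a}dl{\`a}g martingale $X$, whose running infimum and supremum are those of a Brownian motion, with the following property. Almost surely, for all $t>0$ and all $z\in E$ such that $\inf_{s\le t}X_s<z<\sup_{s\le t}X_s$, the quantity $c\cdot\nn^{z,c}(X,[0,t])$ has no limit as $c\downarrow0$. For fixed $z\in E$ and $t>0$ it has no limit in probability.
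\item[(ii)] Let $\alpha\in(0,1]$. There is a c{\`a}dl{\`a}g martingale $X$ such that a.s., for all $t>0$, $\sum_{s\le t}|\Delta X_s|^{1+\alpha}<\infty$ and the set of $z$ for which $c\cdot\nn^{z,c}(X,[0,t])$ has no limit has Hausdorff dimension $\alpha$.
\end{enumerate}
\end{theorem}

Let $B$ be a Brownian motion started at $0$, with jointly continuous local time $\ell$. We use three of its almost sure properties. First, $2|I|\,\up^I(B,[r_1,r_2])\to\ell^z_{r_2}-\ell^z_{r_1}$ whenever $I\to z$, by \cite{CLPT} or Theorem~\ref{thm:uniform}. Second, $\ell^z_{r_2}>\ell^z_{r_1}$ whenever $z$ is interior to $B([r_1,r_2])$; this follows from the first Ray--Knight theorem \cite[Chapter~XI, Section~2]{RY}, applied from rational times. Third, $B$ has no points of increase or decrease \cite{DEK}.

Both examples are obtained by observing $B$ along a closed optional set of times $\cT$ containing $\{s:B_s\in\Z\}$. Put
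\begin{equation}\label{eq:timechange}
  \gamma_t:=\inf\big(\cT\cap(t,\infty)\big),\qquad X_t:=B_{\gamma_t}.
\end{equation}
The $\gamma_t$ form a right-continuous increasing family of stopping times, and $\sup_{s\le\gamma_t}|B_s|\le\sup_{s\le t}|B_s|+1$. By optional stopping, $X$ is a c{\`a}dl{\`a}g martingale in the time-changed filtration. If $0<s\in\cT$, then $r\le\gamma_r\le s$ for $r<s$, and so
\begin{equation}\label{eq:leftlimit}
  X_{s-}=B_s .
\end{equation}

Given a porous set $P$, define a closed set $F(P)$ as follows. Start from $F_0:=\overline P\cup\Z$, and in each complementary interval $(a,b)$ add the points $a+2^{-k}(b-a)$ and $b-2^{-k}(b-a)$, $k\ge1$. Every complementary interval, or \emph{gap}, $G$ of $F(P)$ then satisfies
\begin{equation}\label{eq:whitney}
  |G|=\operatorname{dist}(G,F_0).
\end{equation}

\begin{lemma}\label{lem:diverge}
Let $P$ be porous and $z\in P$. There are positive numbers $c_k\to0$, depending only on $P$ and $z$, with the following property. Let $B$ be a path with the first two properties above. Suppose that $z$ is interior to $B([r_1,r_2])$, and that $\cT$ coincides with $\{s:B_s\in F(P)\}$ on $[r_1,r_2]$. Then, with $c_k^\pm:=(1\pm1/k)c_k$, for all $t\ge r_2$,
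\begin{equation}\label{eq:drop}
  \liminf_{k\to\infty}c_k\big(\up^{z,c_k^-}(X,[0,t])-\up^{z,c_k^+}(X,[0,t])\big)>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_k\to z$ nicely with $Q_k\cap P=\emptyset$. Since $z\notin Q_k$, these intervals are eventually disjoint from $F_0$. The midpoint of $Q_k$ lies in the closure of a gap $G_k$ of $F(P)$, and $|G_k|\ge|Q_k|/4$ by \eqref{eq:whitney}. Put $c_k:=2\operatorname{dist}(z,G_k)$. Then $0<c_k\to0$, and $|G_k|\ge\beta c_k$ for some $\beta>0$.

Let $I(c)$ be the smallest open interval with endpoints in $F(P)$ which contains $(z-c/2,z+c/2)$. By \eqref{eq:whitney}, $c\le|I(c)|\le2c$. The gap $G_k$ is disjoint from $I(c_k)$ and contained in $I(c_k^+)$. Hence
\begin{equation}\label{eq:ratio}
  \frac{c_k}{|I(c_k)|}-\frac{c_k}{|I(c_k^+)|}\ge\frac{c_k|G_k|}{2c_k\cdot4c_k}\ge\frac\beta8 .
\end{equation}

Shrink $[r_1,r_2]$ so that $B_{r_1}=B_{r_2}=z$, without changing $h:=\ell^z_{r_2}-\ell^z_{r_1}>0$. For $s\in[r_1,r_2)$ we then have $\gamma_s\in[r_1,r_2]$ and $X_s\in F(P)$. Therefore
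\begin{equation*}
  \up^{z,c_k^+}(X,[r_1,r_2))\le\up^{I(c_k^+)}(B,[r_1,r_2]).
\end{equation*}
The times in $[r_1,r_2]$ at which $B$ visits an endpoint of $I(c_k)$ belong to $\cT\cap(r_1,r_2)$. By \eqref{eq:leftlimit}, and since $c_k^-<c_k$,
\begin{equation*}
  \up^{z,c_k^-}(X,[r_1,r_2))\ge\up^{I(c_k)}(B,[r_1,r_2]).
\end{equation*}
On $[0,r_1)$ and on $[r_2,t]$ we use $\up^{z,c_k^-}\ge\up^{z,c_k^+}$. Splitting $[0,t]$ into these three pieces changes the number of upcrossings by at most $2$. By the first property of $B$ and \eqref{eq:ratio}, the lower limit in \eqref{eq:drop} is thus at least $h\beta/16$.
\end{proof}

Since $c_k^\pm/c_k\to1$, \eqref{eq:drop} rules out a finite limit of $c\cdot\nn^{z,c}(X,[0,t])$. An infinite limit is excluded by \eqref{eq:bounded}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i) Write $E=\bigcup_iP_i$ with porous sets $P_i$, each of which occurs infinitely often in the list. We shall switch between the sets $F(P_i)$ according to the distance $D_s$ from $B_s$ to the nearer endpoint of $B([0,s])$. Call a compact time interval $K$ with rational endpoints \emph{$\delta$-good} if $0<D<\delta$ on $K$ and $B(K)$ has length less than $\delta$.

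We claim that a.s., for every $\delta>0$, the interiors of the sets $B(K)$ with $K$ $\delta$-good cover $\R$. Given $z$, let $\sigma$ be the infimum of the times $s$ for which $z$ is interior to $B([0,s])$. Then $B_\sigma=z$ and $D_\sigma=0$. Immediately after $\sigma$, the path takes values on both sides of $z$. This is standard for $z=0$, and for $z\ne0$ it holds because $\sigma$ is not a point of increase or decrease. So there are $\sigma<s_1<s_2$ such that $D<\delta$ on $[s_1,s_2]$ and $z$ lies strictly between $B_{s_1}$ and $B_{s_2}$. For small $e>0$, some subinterval of $[s_1,s_2]$ is mapped by $B$ onto $[z-e,z+e]$, and this set is interior to $B([0,s_1])$. On that subinterval $D>0$. Perturbing its endpoints proves the claim.

Put $\delta_1:=1$. Given $\delta_i$, finitely many $\delta_i$-good intervals suffice to cover $[-i,i]$, by compactness. We can therefore choose a deterministic $\delta_{i+1}\in(0,\delta_i/2)$ such that the following event $\Omega_i$ has probability at least $1-2^{-i}$: every $z\in[-i,i]$ is interior to $B(K)$ for some $\delta_i$-good $K$ on which $D>\delta_{i+1}$. By the Borel--Cantelli lemma, a.s.\ $\Omega_i$ occurs for all large $i$. Define $X$ by \eqref{eq:timechange} with
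\begin{equation*}
  \cT:=[0,\infty)\setminus\bigcup_i\big\{s:\delta_{i+1}<D_s<\delta_i,\ B_s\notin F(P_i)\big\}.
\end{equation*}
Since $\cT\supset\{D=0\}$, the range of $B$ does not grow during $[t,\gamma_t]$. Together with \eqref{eq:leftlimit}, this shows that $X$ and $B$ have the same running infimum and supremum.

Let $z\in E$ be interior to $B([0,t])$, and let $P$ be the first set in the list which contains $z$. Take $i\ge|z|$ such that $P_i=P$, $\Omega_i$ occurs, and $z$ is at distance more than $2\delta_i$ from the endpoints of $B([0,t])$. Let $K=[r_1,r_2]$ be the interval provided by $\Omega_i$. Since $D_{r_2}<\delta_i$ and $|B_{r_2}-z|<\delta_i$, we must have $r_2<t$. Lemma~\ref{lem:diverge} gives \eqref{eq:drop}, and hence divergence. For fixed $z$ and $t$, the sequence $(c_k)_k$ is deterministic and \eqref{eq:drop} holds with positive probability, so there is no limit in probability.

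(ii) Take $\alpha_i\in(0,\alpha)$ with $\alpha_i\uparrow\alpha$. Let $C_i\subset[0,1]$ be the self-similar Cantor set with two pieces and ratio $2^{-1/\alpha_i}$. It is porous and has dimension $\alpha_i$. The $\alpha$-th powers of the lengths of its bounded gaps are summable, because $\sum_k2^k2^{-k\alpha/\alpha_i}<\infty$. If $e_i\in(0,2^{-i-1})$ are small enough, the compact porous set
\begin{equation*}
  P:=\{0\}\cup\bigcup_{i\ge1}(2^{-i}+e_iC_i)
\end{equation*}
has the same summability property. Hence $\sum|G|^\alpha<\infty$ when $G$ ranges over the gaps of $F(P)$ in any bounded set.

Define $X$ by \eqref{eq:timechange} with $\cT:=\{s:B_s\in F(P)\}$. Each jump of $X$ joins the two ends of a gap $G$ of $F(P)$, and distinct jumps correspond to distinct crossings by $B$. By \eqref{eq:bounded} applied to $B$,
\begin{equation*}
  \sum_{0<s\le t}|\Delta X_s|^{1+\alpha}\le\Big(\sup_I|I|\,\nn^I(B,[0,\gamma_t])\Big)\sum_{G\subset B([0,\gamma_t])}|G|^\alpha<\infty .
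\end{equation*}
By Lemma~\ref{lem:diverge}, there is no limit at any $z\in P$ interior to $B([0,t])$. These levels include $2^{-i}+e_iC_i$ for all large $i$, so the set of levels of divergence has dimension at least $\alpha$. Its dimension is at most $\alpha$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
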